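\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title{\bf Global normal form coordinates for the Benjamin-Ono equation
with para-differential expansions to any order}
\author{Claude}
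\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
The Birkhoff map of the Benjamin-Ono equation on the torus puts the Hamiltonian in exact
normal form on the whole phase space. We prove that on $H^s$, $s>-1/2$, it has two further
properties: (1) the map, its inverse, and the transposed differential of its inverse have
para-differential expansions with explicit coefficients and remainders which gain any number
$\rho<s+1/2$ of derivatives, and (2) all coefficients and remainders are real analytic and
tame. Expansions to arbitrary order were obtained by Kappeler and Montalto for local
coordinates near finite gap potentials, in which the Hamiltonian keeps a cubic remainder.
We show that no coordinates of this type without cubic remainder can gain more than $s+1/2$
derivatives. We also extend the coordinates of Kappeler and Montalto to domains which are
uniform in the number of gaps and exhaust $L^2$.

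\tableofcontents

\section{Introduction}

This paper is concerned with canonical coordinates for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\partial_tu=\partial_x(|D|u-u^2)\,,\qquad D=-\ii\partial_x\,,\quad x\in\T=\R/2\pi\Z\,.
\end{equation}
To treat quasi-linear perturbations of \eqref{BO}, one wants coordinates which simplify the
Hamiltonian and at the same time respect the para-differential structure of the
perturbation. Kappeler and Montalto \cite{KM} achieve the second aim at some cost to the
first: they replace the Birkhoff map by a local approximation. We prove that the Birkhoff map
itself achieves both.

We begin with some notation. Let $e_n=e^{\ii nx}$, $\la n\ra=\max\{1,|n|\}$, and
$\|v\|_s^2=\sum\la n\ra^{2s}|\widehat v(n)|^2$. The corresponding Sobolev space is $H^s_\C$.
Its real valued elements form $H^s$, and those which also have mean zero form $H^s_0$. We
write $\la f,g\ra=\frac1{2\pi}\int_\T fg\,dx$ and $\la f|g\ra=\la f,\overline g\ra$, and
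$\Pi_+$ is the projection onto the frequencies $n\ge1$. A map is {\em canonical} if it
preserves the form $\Lambda(v,v')=\la v,\partial_x^{-1}v'\ra$. The Hamiltonian of \eqref{BO}
and the moment are
$$
H^{bo}(u)=\tfrac12\la|D|u,u\ra-\tfrac13\la u^3,1\ra\,,\qquad H^{mo}(u)=\tfrac12\|u\|_0^2\,.
$$
Let $z_n(u)$, $n\neq0$, be the Birkhoff coordinates of G\'erard and Kappeler \cite{GK},
scaled as in \cite{KM} (cf.\ Appendix \ref{appA}). We identify a sequence $(z_n)$ with
$z=\sum z_ne_n$. By \cite{GK,GKT1,GKT2}, the Birkhoff map $\Phi:u\mapsto z$ is a canonical
real analytic diffeomorphism of $H^s_0$ for every $s>-1/2$. With $\Psi:=\Phi^{-1}$ and
$I_n=z_nz_{-n}/n$ one has
\begin{equation}\label{NF}
H^{bo}\circ\Psi=\mathcal H^{bo}(I):=\sum_{n\ge1}n^2I_n-\sum_{n\ge1}\Big(\sum_{k\ge n}I_k\Big)^2,
\qquad H^{mo}\circ\Psi=\sum_{n\ge1}nI_n\,.
\end{equation}
The frequencies are $\omega_n(I)=-\omega_{-n}(I)=n^2-2\sum_k\min\{n,k\}I_k$, $n\ge1$.
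For a finite set $S_+\subset\N$ let $S=S_+\cup(-S_+)$ and write $z=z_S+z_\bot$, where
$z_S=\sum_{n\in S}z_ne_n$.

The main result of \cite{KM} (Theorem 1.1 there) provides a canonical map on a small
$L^2$-neighbourhood of a compact family of tori on which $z_\bot=0$ and $I_n>0$, $n\in S_+$.
This map and its transposed differential have pseudo-differential expansions to any order.
The pullbacks of $H^{bo}$ and $H^{mo}$ are in normal form up to remainders $\mathcal P$,
$\mathcal P^{mo}$ which are cubic in $z_\bot$.

Our expansions use the paraproduct $T_a$ (cf.\ Appendix \ref{appB}). For a finite list
$a=(a_0,a_1,\dots)$ of functions on $\T$ and real $v$ put
$$
\OP(a)v:=2\re\sum_kT_{a_k}D^{-k}\Pi_+v\,.
$$
Let $L_u$ be the Lax operator of \eqref{BO} and $g(u):=e^{\ii\partial_x^{-1}u}$. We define
functions $a_k(u)$ by an identity of formal power series in a real variable $\e$,
\begin{equation}\label{defa}
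\sum_{k\ge0}a_k(u)\e^k:=-\,g(u)\,\frac{1+\e\,\Pi_+\big(u\,\overline{m(\e)}\big)}{\la m(\e)|1\ra^{1/2}}\,,
\qquad m(\e):=\sum_{j\ge0}\e^jL_u^j1\,.
\end{equation}
Thus $a_0=-g$, $a_1=-g\,\Pi_+u$, and $a_2=g\,\big(\Pi_+|\Pi_+u|^2+\frac14\|u\|_0^2\big)$.

\begin{theorem}\label{T1}
Let $s>-1/2$ and $0<\rho<s+1/2$. The following expansions hold on all of $H^s_0$. All lists
of coefficients are indexed by the integers $0\le k<\rho$, and their entries do not depend on
$s$ or $\rho$.
\begin{description}
\item[(AE1)] With $u=\Psi(z)$ and $a_k$ given by \eqref{defa},
$$
\Psi(z)=\OP(a(u))z+\cR_\rho(z;\Psi)\,,\qquad \Phi(u)=\OP(b(u))u+\cR_\rho(u;\Phi)\,,
$$
where $b_0=-\overline g$, and the maps
$$
a_k:H^s_0\to H^s_\C\,,\qquad b_k:H^s_0\to H^{s+1-k}_\C\,,\qquad
\cR_\rho(\cdot\,;\Psi),\ \cR_\rho(\cdot\,;\Phi):H^s_0\to H^{s+\rho}
$$
are real analytic.
\item[(AE2)] For $y\in H^{s+1}_0$,
$$
d\Psi(z)^\top y=\OP(c(z))y+\OP(\mathcal A(z)[y])\,\partial_x^{-1}z+\cR_\rho(z;d\Psi^\top)[y]\,,
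$$
where $c_0(z)=-\overline{g(u)}$, and the maps $c_k:H^s_0\to H^{s+1-k}_\C$,
$$
\mathcal A_k:H^s_0\to\mathcal B(H^{s+1}_0,H^{s+1-k}_\C)\,,\qquad
\cR_\rho(\cdot\,;d\Psi^\top):H^s_0\to\mathcal B(H^{s+1}_0,H^{s+1+\rho})
$$
are real analytic.
\end{description}
\end{theorem}

\begin{remark}
The expansion of order $N$, with an $(N+1)$-smoothing remainder, is the case $\rho=N+1$. It
holds for $s>N+1/2$, with no condition on the size of $z$ or on its open gaps. The third item
of \cite[Theorem 1.1]{KM}, which expands the gradients of the non-normalized terms, is no
longer needed: by \eqref{NF} there are no such terms.
\end{remark}

\noindent
{\bf Addendum to Theorem \ref{T1}.} {\em Write $v_*(x)=v(-x)$. Then
$a_k(u_*)=\overline{a_k(u)}_*$, the same is true of $b_k$ and $c_k$, and the three remainders
commute with the reflection $v\mapsto v_*$.}

\medskip
We call a map $F$, defined on $H^\sigma_0$ or on $H^\sigma_0\times H^\sigma_0$,
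{\em $(\sigma,\mu)$-tame} if for every $s\ge\sigma$ it is real analytic from $H^s_0$
(respectively $H^s_0\times H^s_0$) to $H^{s+\mu}_\C$ and if, for all $M>0$, $l\ge1$, and
$\|z\|_\sigma\le M$,
\begin{equation}\label{tame}
\begin{aligned}
\|F(z)-F(0)\|_{s+\mu}&\lesssim_{s,M}\|z\|_s\,,\\
\|d^lF(z)[h_1,\dots,h_l]\|_{s+\mu}&\lesssim_{s,M,l}
\sum_{j=1}^l\|h_j\|_s\prod_{i\ne j}\|h_i\|_\sigma+\|z\|_s\prod_{j=1}^l\|h_j\|_\sigma\,.
\end{aligned}
\end{equation}

\begin{theorem}\label{T2}
Let $\rho>0$, $\sigma>\rho-1/2$, and $0\le k<\rho$.
\begin{description}
\item[(Est1)] $\Psi$, $\Phi$, $a_k$, and $a_k\circ\Psi$ are $(\sigma,0)$-tame, $b_k$ is
$(\sigma,1-k)$-tame, and $\cR_\rho(\cdot\,;\Psi)$, $\cR_\rho(\cdot\,;\Phi)$ are
$(\sigma,\rho)$-tame.
\item[(Est2)] As functions of $(z,\partial_xy)$, the coefficients $c_k(z)$ and
$\mathcal A_k(z)[y]$ are $(\sigma,1-k)$-tame and $\cR_\rho(z;d\Psi^\top)[y]$ is
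$(\sigma,1+\rho)$-tame. In particular, for $s\ge\sigma$ and $\|z\|_\sigma\le M$,
$$
\|\cR_\rho(z;d\Psi^\top)[y]\|_{s+1+\rho}\lesssim_{s,M}\|y\|_{s+1}+\|z\|_s\|y\|_{\sigma+1}\,.
$$
\end{description}
\end{theorem}

In \cite{KM} the coefficients of the transformation are $C^\infty$, and its remainder is
smoothing to any order already on $L^2_0$. The next theorem shows that this is possible only
because cubic terms are left in the Hamiltonian.

\begin{theorem}\label{T3}
Let $\sigma>-1/2$, $\rho>0$, and let $\cV\subset H^\sigma_0$ be an open neighbourhood of a
trigonometric polynomial $w$. Let $\widetilde\Psi$ be canonical and, for $s=\sigma$ and all
integers $s\ge\sigma$, a real analytic diffeomorphism of $\cV\cap H^s_0$ onto an open subset
of $H^s_0$. Assume that
\begin{itemize}
\item[(a)] the derivatives of order $1,2,3$ of $H^{bo}\circ\widetilde\Psi-\mathcal H^{bo}(I)$
vanish at $w$;
\item[(b)] for some smooth function $g$ with $|g|=1$, one has
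$\|d\widetilde\Psi(w)\phi+g\phi\|_1\lesssim\|\phi\|_0$ for all trigonometric polynomials $\phi$
whose frequencies are positive and sufficiently large;
\item[(c)] $\widetilde\Psi(z)=\OP(\widetilde a(z))z+\widetilde\cR(z)$ with arbitrary
coefficients $\widetilde a_k(z)$ and a real analytic map
$\widetilde\cR:\cV\to H^{\sigma+\rho}$.
\end{itemize}
Then $\rho\le\sigma+1/2$.
\end{theorem}

\begin{remark}
(i) The map $\Psi$ satisfies (a) and, by Lemma \ref{Lclass}, (b). So the range of $\rho$ in
Theorem \ref{T1} is optimal near every finite gap potential, apart from the endpoint
$\rho=s+1/2$, which we leave open.

(ii) A map with the expansion of \cite[Theorem 1.1]{KM} satisfies (b), and (c) with
$\sigma=0$, $\rho=1$. Hence its remainder $\mathcal P$ never vanishes to fourth order in
$z_\bot$.
\end{remark}

If a cubic remainder is accepted, smooth coefficients are available on a much larger domain
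than in \cite{KM}. We call a family of real linear operators $A(p)$, with $p$ in an open
subset of a Banach space, {\em classical} if for every $N$
$$
A(p)v=2\re\sum_{k=0}^N\alpha_k(p)\,D^{-k}\Pi_+v+\cR_N(p)v\,,
$$
where for all $s\in\R$ the maps $p\mapsto\alpha_k(p)\in H^s_\C$ and
$p\mapsto\cR_N(p)\in\mathcal B(H^s_0,H^{s+N+1})$ are real analytic.

\begin{theorem}\label{T4}
Let $-1/2<\sigma\le0$ and $M>0$. There is $\delta=\delta(\sigma,M)>0$ such that for every
finite $S_+\subset\N$ there is a canonical map $\Psi^S$ on
$$
\cV=\{z\in H^\sigma_0:\ \|z_S\|_\sigma<M,\ \|z_\bot\|_\sigma<\delta\}
$$
with $\|\Psi^S(z)-\Psi(z)\|_\sigma\lesssim_{\sigma,M}\|z_\bot\|_\sigma^2$. For each
$s\ge\sigma$ it is a real analytic diffeomorphism of $\cV\cap H^s_0$ onto an open subset of
$H^s_0$, and the following holds.
\begin{itemize}
\item[(i)] For $z\in\cV$ and $y\in H^{\sigma+1}_0$,
$$
\Psi^S(z)=q(z)+A(z)z_\bot\,,\qquad
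d\Psi^S(z)^\top y=C(z)y+C'(z,y)\partial_x^{-1}z_\bot+r(z,y)\,,
$$
where $A$, $C$, $C'$ are classical and $q$, $r$ are real analytic with values in every $H^s$.
\item[(ii)] The functions
$$
\mathcal P=H^{bo}\circ\Psi^S-\mathcal H^{bo}(I_S,0)-\sum_{n\in\N\setminus S_+}\omega_n(I_S,0)I_n\,,
\qquad \mathcal P^{mo}=H^{mo}\circ\Psi^S-\sum_{n\ge1}nI_n
$$
are $O(\|z_\bot\|_1\|z_\bot\|_0^2)$ as $\|z_\bot\|_1\to0$. For $N\ge0$ and $s\ge N+2$, their
gradients have the form $\OP(\pi(z))z_\bot+\cR(z)$ with real analytic maps
$\pi_k:\cV\cap H^s_0\to H^{s-k}_\C$, $0\le k\le N$, and $\cR:\cV\cap H^s_0\to H^{s+N+1}$.
At $z_\bot=0$, the maps $\pi_k$, $\cR$, and $d\cR$ vanish.
\end{itemize}
\end{theorem}

\begin{remark}
The construction of $\Psi^S$ is that of \cite{KM}, which follows Kuksin \cite{K}. What is new
is the domain: actions may vanish, the norm may be weaker than that of $L^2$, and $\delta$ is
independent of $S$. If $\sigma<0$ and $S_+\supset\{1,\dots,K\}$ with $MK^\sigma\le\delta$, then
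$\cV$ contains the whole ball $\|z\|_0<M$. The leading coefficient of $A(z)$ is
$-g(\Psi(z_S))$ at $z_\bot=0$; we do not claim that it is independent of $z_\bot$.
\end{remark}

\noindent
{\em Applications.} Let $u(t)$ solve \eqref{BO} with $u(0)=u_0\in H^s_0$, $s>-1/2$. Since
$z_n(u(t))=e^{\ii t\omega_n}z_n(u_0)$, Theorems \ref{T1} and \ref{T2} give, for every
$0<\rho<s+1/2$,
$$
\sup_{t\in\R}\Big\|u(t)-\OP(a(u(t)))\sum_{n\ne0}e^{\ii t\omega_n}\widehat{v_0}(n)e_n\Big\|_{s+\rho}
\le C(\|u_0\|_s)\,,\qquad v_0:=\OP(b(u_0))u_0\,.
$$
The corresponding estimate in \cite{GKT3} gains at most one derivative.

\smallskip\noindent
{\em Outline of the proof.} To find the part of $\Psi(z)$ at frequency $\xi$, we linearize
$\Psi$ at the truncation of $z$ to the modes $|n|\le\xi^{1-\eta}$. The error is quadratic in
the tail of $z$. We measure it in $H^{-1/2+\eta}$, where $\Psi$ is still analytic, and this
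produces the exponent $s+1/2$. The truncation corresponds to a finite gap potential, at which
$d\Psi$ was computed in \cite{KM}; we expand that formula uniformly in the number of gaps. The
outcome is a single bound for the remainder on real balls. Two general lemmas turn this bound
into analyticity and tame estimates for all derivatives.

\smallskip\noindent
{\em Comments.} The closest results on the exact Birkhoff map that we know of concern its
leading term. G\'erard, Kappeler, and Topalov \cite{GKT3} show for $s\ge0$ that $\Phi$ agrees
with a multiple of Tao's gauge transform \cite{Tao} up to a map gaining $\min\{1,s+1/2\}$
derivatives (slightly less if $s=1/2$), and they also approximate $d\Phi$ and $d\Psi$. For
$0<s<1/2$ their gain is sharp. Huang \cite[Theorem 2.1]{H} proves, on a small ball of the
Wiener algebra, Schur bounds with a gain of one derivative for $d\Psi$ minus its leading term.
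He too exploits translation equivariance. That equivariance propagates regularity is an idea
going back to Ebin and Marsden \cite{EM}, and the telescoping sum in Lemma \ref{Ltame} is
taken from Meyer's proof \cite{Me} of Bony's paralinearization theorem \cite{Bony}. The
analogue of \cite{KM} for the KdV equation is \cite{KM1}.

\smallskip\noindent
{\em Notations.} $P_K$ is the projection onto the frequencies $|n|\le K$, $\Delta_0=P_1$, and
$\Delta_j=P_{2^j}-P_{2^{j-1}}$ for $j\ge1$. Transposes and gradients refer to
$\la\cdot,\cdot\ra$ on functions of mean zero. Derivatives of real analytic maps are extended
$\C$-multilinearly. A map is {\em equivariant} if it commutes with all translations of $\T$.

\smallskip\noindent
{\em Organization.} Section \ref{S2} contains the two general lemmas. Sections \ref{S3} and
\ref{S4} derive the expansions. Theorems \ref{T3} and \ref{T4} are proved in Sections
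\ref{S5} and \ref{S6}, and Section \ref{S7} assembles the proofs of Theorems \ref{T1} and
\ref{T2}. Appendix \ref{appA} states the results that we quote and Appendix \ref{appB} the
calculus that we use.

\section{Equivariant analytic maps}\label{S2}

\begin{lemma}\label{Ltame}
Let $F:H^{\sigma_0}_0\to H^{\sigma_0+\mu}_\C$ be real analytic and equivariant. Then $F$ is
$(\sigma,\mu)$-tame for every $\sigma>\sigma_0$. The same holds for maps on
$H^{\sigma_0}_0\times H^{\sigma_0}_0$.
\end{lemma}

\begin{proof}
The two cases have the same proof. The ball $\mathcal K=\{\|z\|_\sigma\le M\}$ is compact in
$H^{\sigma_0}_0$. Let $U_\delta$ be its open $\delta$-neighbourhood in the complexification of
$H^{\sigma_0}_0$. This set is bounded, convex, and mapped into itself by translations and by
all $P_K$. For small $\delta$, $F$ has a holomorphic Lipschitz extension to $U_{2\delta}$, which
is equivariant by the identity theorem.

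There is $c>0$ such that for any trigonometric polynomial $v\in U_\delta$ of degree at most
$K$, the complex translates $v(\cdot+\tau)$ with $|\operatorname{Im}\tau|\le c/K$ lie in
$U_{2\delta}$. By analytic continuation in $\tau$, the $n$th Fourier coefficient of
$F(v(\cdot+\tau))$ is $e^{\ii n\tau}$ times that of $F(v)$. Taking $\tau=\pm\ii c/K$, we get
for two such polynomials
\begin{equation}\label{strip}
\big\|e^{c|D|/K}(F(v)-F(v'))\big\|_{\sigma_0+\mu}\lesssim\|v-v'\|_{\sigma_0}\,.
\end{equation}
Now let $z\in U_\delta\cap H^s_\C$ and $t=s-\sigma_0>0$. Then $F(z)-F(0)=\sum_{j\ge0}F_j$, where
$F_j=F(P_{2^j}z)-F(P_{2^j}z-\Delta_jz)$. By \eqref{strip}, for all $i,j\ge0$,
$$
2^{it}\|\Delta_iF_j\|_{\sigma_0+\mu}\lesssim_s2^{-|i-j|t}\,2^{jt}\|\Delta_jz\|_{\sigma_0}\,.
$$
Young's inequality gives $\|F(z)-F(0)\|_{s+\mu}\lesssim_s\|z\|_s$ on $U_\delta\cap H^s_\C$.
On this set $F$ is therefore locally bounded in $H^{s+\mu}_\C$ and has holomorphic Fourier
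coefficients, so it is holomorphic. For $z\in\mathcal K$, apply Cauchy's estimate to
$F(z+\sum t_jh_j)-F(0)$ on the polydisc $|t_j|\le\delta/(2l\|h_j\|_\sigma)$. This yields the
second line of \eqref{tame}.
\end{proof}

By (A1) and (A5) of Appendix \ref{appA} we obtain

\begin{corollary}\label{Ctame}
$\Psi$ and $\Phi$ are $(\sigma,0)$-tame for every $\sigma>-1/2$.
\end{corollary}

\begin{lemma}\label{Lan}
Let $r_0<r<r_1$. If $F:H^s_0\to H^{r_0}_\C$ is real analytic, and locally bounded as a map into
$H^{r_1}_\C$, then $F:H^s_0\to H^r_\C$ is real analytic.
\end{lemma}

\begin{proof}
Fix $z_0\in H^s_0$. Choose $\delta$ such that $F$ is holomorphic and bounded in $H^{r_0}_\C$ on
the complex ball of radius $3\delta$ about $z_0$, and bounded in $H^{r_1}_\C$ on the real ball.
Let $v,v'$ be real with $\|v-z_0\|_s<\delta$ and $\|v'\|_s=\delta$. The function
$\zeta\mapsto\log_2\|\Delta_jF(v+\zeta v')\|_0$ is subharmonic near the closed upper half of
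the unit disc. It is at most $C-jr_1$ on the diameter and at most $C-jr_0$ on the arc. At
$\zeta=\ii t$ it is thus at most $C-jr_1+j\theta(t)(r_1-r_0)$, where $\theta(t)$ is the harmonic
measure of the arc. Since $\theta(t)\to0$ as $t\to0$, $F$ is bounded in $H^r_\C$ on a complex
neighbourhood of $z_0$. As in the previous proof, it is holomorphic there.
\end{proof}

\section{The map $\Psi$}\label{S3}

Besides \eqref{defa} we use the formal series
$$
\sum_{k\ge0}p_k(u)\e^k:=g(u)\,\overline{m(\e)}\,\la m(\e)|1\ra^{-1/2}\,,\qquad p_{-1}:=0\,.
$$

\begin{lemma}\label{Lcoef}
Let $k\ge0$ and $s>k-1/2$. The maps $u\mapsto L_u^k1$ and $p_k$ from $H^s_0$ to
$H^{s+1-k}_\C$, and the map $a_k:H^s_0\to H^s_\C$, are real analytic and equivariant. Moreover
$a_k=-(p_k+Dp_{k-1})$.
\end{lemma}

\begin{proof}
The space $H^{s+1-j}_\C$ is an algebra for $0\le j\le k$, and it contains $u$ if $j\ge1$. So
$g:H^s_0\to H^{s+1}_\C$ is analytic and, by induction, $L_u^j1\in H^{s+1-j}_\C$ is a continuous
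polynomial in $u$. This gives the claim for $p_k$. If $f$ has only frequencies $\ge0$ and
$s\ge0$, then
$$
\|\Pi_+(u\overline f)\|_s\le\sum_{n\ge0}|\widehat f(n)|\,\|\Pi_+(ue_{-n})\|_s\lesssim\|f\|_1\|u\|_s\,.
$$
Taking $f=L_u^j1$ with $j\le k-1$ gives the claim for $a_k$. Equivariance is clear from the
definitions. Finally, $Dg=ug$ and $\overline{(D-u)f}=\overline{L_uf}-\Pi_+(u\overline f)$.
Since $(1-\e L_u)m=1$,
$$
(1+\e D)(g\overline m)=g\,\overline{m-\e(D-u)m}=g\big(1+\e\,\Pi_+(u\overline m)\big)\,,
$$
which is the stated identity.
\end{proof}

Item (i) of the next lemma is \cite[Lemma 2.1]{KM} in a different form. The point of item (ii)
is that the constant does not depend on $K$.

\begin{lemma}\label{LW}
Let $K\ge1$, $w=P_Kw$, $q=\Psi(w)$, and let $\lambda_\ell$, $f_\ell$ be the eigenvalues and
eigenfunctions of $L_q$.

\noindent
(i) For $n>K$ one has $d\Psi(w)e_n=-n^{-1}D(e_np^{(n)})$, where
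$$
p^{(n)}:=g(q)\,\overline{m_n}\,\la m_n|1\ra^{-1/2}\,,\qquad
m_n:=\sum_{\ell=0}^K\frac{\la1|f_\ell\ra f_\ell}{1-\lambda_\ell/n}\,.
$$
(ii) Let $N\ge0$ be an integer with $N<\sigma+\frac12\le N+1$, and let
$\frac12<t<\sigma+1-N$. If $\|w\|_\sigma\le M$ and $n>2K$, then
$$
\Big\|p^{(n)}-\sum_{k=0}^Nn^{-k}p_k(q)\Big\|_t\lesssim_{\sigma,t,M}n^{-N-1}K^{N+t-\sigma}\,.
$$
\end{lemma}

\begin{proof}
(i) By (A2) and (A4), $\lambda_n=n$, $f_n=g(q)e_n$, and $\la1|f_\ell\ra=0$ for $\ell>K$. First
order perturbation theory for $f_n$ gives
$$
dz_{-n}(q)[v]=\sqrt{n/\kappa_n}\sum_{\ell\le K}\frac{\la vf_n|f_\ell\ra\la f_\ell|1\ra}{\lambda_\ell-n}
=-(n\kappa_n)^{-1/2}\la v,\,e_ng(q)\overline{m_n}\ra\,.
$$
Identity \eqref{gen} at $\lambda=-n$ says that $n\kappa_n=\la m_n|1\ra$. Now use \eqref{can}.

(ii) By Corollary \ref{Ctame}, $\|q\|_\sigma\lesssim1$. Since $\sum I_\ell\le M^2$, (A2) gives
$-M^2\le\lambda_\ell\le\ell$ and $\ell\kappa_\ell\le e^{M^2}$. Hence
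$|\la1|f_\ell\ra|\lesssim|w_\ell|/\ell$ for $\ell\ge1$, and
$\frac12\le1-\lambda_\ell/n\le1+M^2$ for $\ell\le K$. In particular $\la m_n|1\ra$ lies in
$[(1+M^2)^{-1},2]$. Next,
$$
m_n-\sum_{j=0}^Nn^{-j}L_q^j1
=n^{-N-1}\sum_{\ell=0}^K\frac{\lambda_\ell^{N+1}\la1|f_\ell\ra}{1-\lambda_\ell/n}\,f_\ell\,.
$$
By (A3) and Lemma \ref{LB1}(iii), the $H^t$ norm of the right hand side is at most a constant
times
$$
n^{-N-1}\Big(1+\sum_{\ell=1}^K\ell^{2(N+t)}|w_\ell|^2\Big)^{1/2}
\lesssim n^{-N-1}K^{N+t-\sigma}=:\epsilon_n\,.
$$
Here we used $N+t-\sigma>0$. Note that $n^{-N-1}\le\epsilon_n\le n^{-N}$. By Lemmas \ref{Lcoef}
and \ref{Ltame}, $g(q)$ and $L_q^j1$, $j\le N$, are bounded in the algebra $H^t_\C$. By Taylor's
formula, $\la m_n|1\ra^{-1/2}$ equals the polynomial part of degree $N$ of
$\la m(\e)|1\ra^{-1/2}$ at $\e=1/n$, up to $O(\epsilon_n)$. Multiplying the expansions proves
the claim.
\end{proof}

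We come to the main estimate.

\begin{proposition}\label{Pmain}
Let $N\ge0$ be an integer, $N<\sigma+\frac12\le N+1$, and $r<2\sigma+\frac12$. For
$z\in H^\sigma_0$ with $\|z\|_\sigma\le M$ and $u=\Psi(z)$,
$$
\big\|\Psi(z)-\OP(a_0(u),\dots,a_N(u))z\big\|_r\lesssim_{\sigma,r,M}1\,.
$$
\end{proposition}

\begin{proof}
The difference is bounded in $H^\sigma$ by Lemmas \ref{Ltame}, \ref{Lcoef}, and \ref{LB1}(i).
So it suffices to estimate its dyadic blocks for large $j$. Let
$0<\eta<\min\{\frac12,\sigma+\frac12-N\}$ and put
$$
t=\tfrac12+\eta\,,\qquad \xi=2^j\,,\qquad K=\lfloor\xi^{1-\eta}\rfloor\,,\qquad
w=P_Kz\,,\qquad h=z-P_{2K}z\,,\qquad q=\Psi(w)\,.
$$
We write $f\approx f'$ if
$\|\Delta_j(f-f')\|_0\lesssim_{\sigma,\eta,M}\xi^{-2\sigma-1/2+C\eta}$ for large $j$, with $C$
depending only on $\sigma$. As $\eta$ is arbitrarily small, it is enough to show that
$\Psi(z)\approx\OP(a_0(u),\dots,a_N(u))z$.

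\smallskip\noindent
{\em Linearization at a finite gap potential.} We have $-\frac12<t-1<\sigma$. The convex set
$\mathcal K=\{\|z\|_\sigma\le M\}$ is compact in $H^{t-1}_0$, where $\Psi$ is analytic. Thus
$$
\|\Psi(z)-\Psi(w)-d\Psi(w)[z-w]\|_{t-1}\lesssim\|z-w\|_{t-1}^2\lesssim K^{2(t-1-\sigma)}\,.
$$
The $j$th block of this error is $O(\xi^{1-t}K^{2(t-1-\sigma)})$ in $L^2$, so the error is
$\approx0$. By Corollary \ref{Ctame},
$$
\|\Psi(w)\|_s+\|d\Psi(w)[P_{2K}z-w]\|_s\lesssim_sK^{s-\sigma}\qquad\text{for every }s\ge\sigma\,.
$$
Since $K/\xi\le\xi^{-\eta}$, the $j$th blocks of these two terms decay faster than any power
of $\xi$. By Lemma \ref{LW}(i),
$$
\Psi(z)\approx d\Psi(w)h=-2\re D\sum_{n>2K}n^{-1}z_ne_np^{(n)}\,.
$$

\noindent
{\em Expansion of the symbol.} Replace $p^{(n)}$ by $\sum_{k\le N}n^{-k}p_k(q)$. By Lemma
\ref{LW}(ii) and Lemma \ref{LB1}(iii), this changes the sum over $n$ by a function whose $L^2$
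norm is at most a constant times
$$
K^{N+t-\sigma}\Big(\sum_{n>2K}n^{-2N-4}|z_n|^2\Big)^{1/2}\lesssim K^{t-2-2\sigma}\,.
$$
The operator $\Delta_jD$ contributes a factor $\xi$. Therefore
$$
\Psi(z)\approx-2\re\sum_{k=0}^ND\big(p_k(q)\,D^{-k-1}\Pi_+h\big)\,.
$$

\noindent
{\em Passage to paraproducts.} By Lemmas \ref{Lcoef} and \ref{Ltame}, $p_k\circ\Psi$ is
$(\sigma,1-k)$-tame. So $\|p_k(q)\|_{s+1-k}\lesssim_sK^{s-\sigma}$ for all $s\ge\sigma$. By
Lemma \ref{LB1}(ii), replacing multiplication by $p_k(q)$ with $T_{p_k(q)}$ changes the $j$th
block by less than any power of $\xi^{-1}$. After that we may replace $h$ by $z$, because
$T_{p_k(q)}D^{-k-1}\Pi_+P_{2K}z$ has degree at most $4K<\xi/2$.

Since $k-\frac12<k+t-1<\sigma$, the map $p_k\circ\Psi:H^{k+t-1}_0\to H^t_\C$ is Lipschitz on
$\mathcal K$. Hence $\|p_k(u)-p_k(q)\|_t\lesssim K^{k+t-1-\sigma}$, and by Lemma \ref{LB1}(i),
$$
\|\Delta_jD\,T_{p_k(u)-p_k(q)}D^{-k-1}\Pi_+z\|_0\lesssim\xi^{-k-\sigma}K^{k+t-1-\sigma}\,.
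$$
This error is again $\approx0$. Using $DT_p=T_pD+T_{Dp}$ and Lemma \ref{Lcoef}, we arrive at
$$
\Psi(z)\approx-2\re\sum_{k=0}^ND\,T_{p_k(u)}D^{-k-1}\Pi_+z
=\OP(a_0(u),\dots,a_N(u))z-2\re T_{Dp_N(u)}D^{-N-1}\Pi_+z\,.
$$
The function $Dp_N(u)$ is bounded in $H^{\sigma-N}_\C$. By Lemma \ref{LB1}(i) with
$\nu=N+t-\sigma$, the last term is bounded in $H^{2\sigma+1-t}$, so it is $\approx0$.
\end{proof}

\begin{corollary}\label{CPsi}
For $0<\rho<s+1/2$, the map $\cR_\rho(\cdot\,;\Psi):H^s_0\to H^{s+\rho}$ is real analytic.
\end{corollary}

\begin{proof}
Choose $N$ with $N<s+\frac12\le N+1$. The map $z\mapsto\Psi(z)-\OP(a_0(u),\dots,a_N(u))z$ is
analytic into $H^s$ by Lemmas \ref{Lcoef} and \ref{LB1}(i). By Proposition \ref{Pmain} and Lemma
\ref{Lan} it is analytic into $H^{s+\rho}$. It differs from $\cR_\rho(z;\Psi)$ by the terms
$2\re T_{a_k(u)}D^{-k}\Pi_+z$ with $\rho\le k\le N$. These are analytic into
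$H^{s+k}\subset H^{s+\rho}$.
\end{proof}

\section{The maps $\Phi$ and $d\Psi^\top$}\label{S4}

Let $0<\rho<s+1/2$. We use the symbol space $\Sigma:=\Sigma^{s+1}_\rho$ and the operations
$\#$ and $\flat$ of Lemma \ref{LB2}. By Lemma \ref{Lcoef}, $a:H^s_0\to\Sigma$ is real analytic.
Define $b(u)\in\Sigma$ by $b\#a=(1,0,\dots,0)$. Since $a_0=-g$ and $|g|=1$, this means
$$
b_0=-\overline g\,,\qquad
b_k=\overline g\sum_{i+j+l=k,\ i<k}\binom{-i}{l}\,b_i\,D^la_j\quad(k\ge1)\,.
$$
So $b:H^s_0\to\Sigma$ is real analytic. With $u=\Psi(z)$ put
\begin{equation}\label{defc}
c(z):=b(u)^\flat\,,\qquad\mathcal A(z)[y]:=\big(db(u)[\partial_xy]\,\#\,a(u)\big)^\flat\,.
\end{equation}

\begin{proposition}\label{PPhi}
With these coefficients, $\Phi$ and $d\Psi^\top$ have the expansions stated in Theorem \ref{T1}.
\end{proposition}

\begin{proof}
Apply $\OP(b)$ to $u=\OP(a)z+\cR_\rho(z;\Psi)$. Since $\OP(b\#a)z=z$,
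$$
\Phi(u)-\OP(b)u=\big(\OP(b\#a)-\OP(b)\OP(a)\big)z-\OP(b)\cR_\rho(z;\Psi)\,.
$$
By Lemma \ref{LB2} and Corollary \ref{CPsi}, this is an analytic function of $u\in H^s_0$ with
values in $H^{s+\rho}$.

Since $\Psi$ is canonical, $d\Psi(z)^\top=\partial_x^{-1}d\Phi(u)\partial_x$. We differentiate
the expansion of $\Phi$ and write $\dot b=db(u)[\partial_xy]\in\Sigma$. This gives
$$
d\Psi(z)^\top y=\partial_x^{-1}\OP(b)\partial_xy+\partial_x^{-1}\OP(\dot b)u
+\partial_x^{-1}d\cR_\rho(u;\Phi)[\partial_xy]\,.
$$
We compute modulo analytic maps $H^s_0\to\mathcal B(H^{s+1}_0,H^{s+1+\rho})$. The third term is
such a map. By Lemma \ref{LB2}, the first term equals $\OP(b^\flat)y$. By Corollary \ref{CPsi} and
Lemma \ref{LB2}, the second equals $\partial_x^{-1}\OP(\dot b\#a)\partial_x(\partial_x^{-1}z)$, and
hence $\OP((\dot b\#a)^\flat)\partial_x^{-1}z$. The analyticity of the coefficients is clear
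from \eqref{defc}.
\end{proof}

\section{The order of smoothing}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $X^{bo}(u)=\partial_x(|D|u-u^2)$ and $X(z)=\sum\ii\omega_n(I)z_ne_n$. These are the
Hamiltonian vector fields of $H^{bo}$ and $\mathcal H^{bo}(I)$. Since $\widetilde\Psi$ is
canonical, the Hamiltonian vector field $\widetilde X$ of $H^{bo}\circ\widetilde\Psi$ is given by
\begin{equation}\label{conj}
X^{bo}(\widetilde\Psi(z))=d\widetilde\Psi(z)\widetilde X(z)\,.
\end{equation}
It is analytic from $\cV\cap H^{s+2}_0$ to $H^s_0$ for large integers $s$. By (a), $X$ and
$\widetilde X$ have the same Taylor polynomial of degree two at $w$.

Let $\e_2<1$ be the constant in the definition of the paraproduct. Choose $\theta>0$ and $\alpha$
with $(1+\theta)(1+\e_2)<\alpha<2$. For large $n$ put
$$
\phi=\sum_{n\le k\le(1+\theta)n}e_k\,,\qquad \psi=\sum_{n\le k\le(1+\theta)n}\ii\omega_k(I(w))e_k\,.
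$$
Then $\|\phi\|_\sigma\lesssim n^{\sigma+1/2}$ and $\|\psi\|_\sigma\lesssim n^{\sigma+5/2}$. The
actions $z_kz_{-k}/k$ are constant on the complex line $w+\zeta\phi$, so
$X(w+\zeta\phi)=X(w)+\zeta\psi$. Put $q=\widetilde\Psi(w)\in C^\infty$,
$W=d\widetilde\Psi(w)\phi$, and $Z=d^2\widetilde\Psi(w)[\phi,\phi]$. Differentiating
\eqref{conj} twice in $\zeta$ gives
\begin{equation}\label{hom}
2\partial_x(W^2)=\partial_x|D|Z-2\partial_x(qZ)-2d^2\widetilde\Psi(w)[\phi,\psi]
-d^3\widetilde\Psi(w)[\phi,\phi,X(w)]\,.
\end{equation}

Let $Q$ be the projection onto the frequencies in $[2n,2(1+\theta)n]$. By (c),
$\widetilde\Psi-\widetilde\cR$ maps trigonometric polynomials of degree at most $(1+\theta)n$ to
polynomials of degree less than $\alpha n$. The same is then true of its derivatives at $w$ in
the directions $\phi$, $\psi$, $X(w)$. After applying $Q$, we may therefore replace
$\widetilde\Psi$ by $\widetilde\cR$ in the first, third, and fourth terms on the right of
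\eqref{hom}. In the second term this replacement changes $Z$ by a polynomial of degree less than
$\alpha n$ with $H^\sigma$ norm $O(n^{2\sigma+1})$. As $q$ is smooth and $\alpha<2$, the effect
on $Q\partial_x(qZ)$ is smaller than any power of $1/n$. The derivatives of $\widetilde\cR$ at $w$
are bounded multilinear maps from $H^\sigma_0$ to $H^{\sigma+\rho}$, so
\begin{equation}\label{up}
n\|Q(W^2)\|_0\lesssim n^2\,n^{-\sigma-\rho}\,n^{2\sigma+1}=n^{3+\sigma-\rho}\,.
\end{equation}

On the other hand, (b) gives $\|W+g\phi\|_1\lesssim n^{1/2}$, and hence
$\|W^2-g^2\phi^2\|_0\lesssim n$. The norm $\|\phi^2\|_0$ is comparable to $n^{3/2}$, and
$|\phi|^4/\|\phi^2\|_0^2$ is Jackson's kernel, an approximate identity at $x=0$. Since
$Q(\phi^2)=\phi^2$,
$$
\|Q(g^2\phi^2)\|_0\ge\frac{|\la g^2\phi^2|\phi^2\ra|}{\|\phi^2\|_0}=(1+o(1))\|\phi^2\|_0\,.
$$
Thus $\|Q(W^2)\|_0\gtrsim n^{3/2}$. Together with \eqref{up}, this forces
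$\frac52\le3+\sigma-\rho$.
\end{proof}

\section{The map $\Psi^S$}\label{S6}

Let $\Pi_S$ and $\Pi_\bot$ be the projections $z\mapsto z_S$ and $z\mapsto z_\bot$. In this section
we write $w=z_S$ and $h=z_\bot$.

\begin{lemma}\label{Lclass}
The families $d\Psi(w)$ and $d\Psi(w)^{-1}$, with $w$ in the range of $\Pi_S$, are classical. The
leading coefficient of $d\Psi(w)$ is $-g(\Psi(w))$.
\end{lemma}

\begin{proof}
Fix $K$ with $S\subset[-K,K]$. The map $w\mapsto q=\Psi(w)$ is analytic into every $H^s$, and so
is each column $d\Psi(w)e_n$. By (A2) and the eigenvalue equation, the same holds for
$f_0,\dots,f_K$. So Lemma \ref{LW}(i) gives $d\Psi(w)e_n=e_n\,\alpha(w,1/n)$ for large $n$,
where $\alpha(w,\e)$ is analytic near $\e=0$ with values in every $H^s_\C$ and
$\alpha(w,0)=-g(q)$. Expand $\alpha$ in $\e$ and apply Lemma \ref{LB1}(iii) to the Taylor
remainder. This shows that $d\Psi(w)$ is classical. By Lemma \ref{LB3}, so is
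$d\Psi(w)^{-1}=\partial_x\,d\Psi(w)^\top\partial_x^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
{\em Construction on a uniform domain.} In this step all norms are those of $H^\sigma_0$ and all
constants depend only on $\sigma$ and $M$. By Corollary \ref{Ctame}, each derivative of $\Psi$
and $\Phi$ is bounded on bounded sets. On the convex set
$\cV'=\{\|w\|<M+1,\ \|h\|<2\delta\}$ define
$$
\Psi_L(z)=\Psi(w)+d\Psi(w)h\,,\qquad E(z)=d\Psi(w)^{-1}d^2\Psi(w)[h,\cdot\,]\,.
$$
Then $\|\Psi_L(z)-\Psi(z)\|\lesssim\|h\|^2$, $\|E\|\lesssim\|h\|$, and
$d\Psi_L=d\Psi(w)(\Id+E\Pi_S)$. Hence $d(\Phi\circ\Psi_L)=\Id+O(\delta)$ on $\cV'$. For small
$\delta$, $\Psi_L$ is therefore a diffeomorphism of $\cV'$ onto an open set.

Differentiating $\Psi^*\Lambda=\Lambda$ at $w$ in the direction $h$ gives
$\Lambda(Ev,v')=-\Lambda(v,Ev')$. It follows that
$$
\Psi_L^*\Lambda=\Lambda+\Lambda(G\,\cdot\,,\cdot)\,,\qquad G=E\Pi_S-\Pi_SE-\Pi_SE^2\Pi_S\,.
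$$
The closed form $\Lambda(G\,\cdot\,,\cdot)$ vanishes at $h=0$, and $G(w+th)h=-t\,\Pi_SE(z)h$. By
the Poincar\'e lemma for the homotopy $w+th$, this form is the differential of
$-\frac12\Lambda(\Pi_SEh,\cdot)$. Moser's vector field for the path
$\Lambda((\Id+\tau G)\,\cdot\,,\cdot)$ is thus
$$
X_\tau(z)=\tfrac12(\Id+\tau G)^{-1}\Pi_SEh\,.
$$
For small $\delta$ it is analytic on $(-2,2)\times\cV'$, with $\|X_\tau(z)\|\lesssim\|h\|^2$. After
decreasing $\delta$ once more, its trajectories starting in $\cV$ at $\tau=0$ stay in $\cV'$ for
$|\tau|<2$ and move by $O(\|h\|^2)$. By Cartan's formula, the time one map $\Psi_C$ pulls
$\Psi_L^*\Lambda$ back to $\Lambda$. So $\Psi^S:=\Psi_L\circ\Psi_C$ is a canonical analytic
diffeomorphism of $\cV$ onto an open set, and $\|\Psi^S(z)-\Psi(z)\|\lesssim\|h\|^2$.

\smallskip\noindent
{\em Expansions of $\Psi^S$ and of its transposed differential.} From now on constants may depend
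on $S$. Since $\Pi_\bot G=\Pi_\bot E\Pi_S$, a trajectory $w(\tau)+h(\tau)$ satisfies
$$
\partial_\tau h=B(\tau,z)h\,,\qquad
B(\tau,z)=-\tau\,\Pi_\bot d\Psi(w(\tau))^{-1}d^2\Psi(w(\tau))[\partial_\tau w(\tau),\cdot\,]\,,
$$
where $z$ is its initial point. By Lemmas \ref{Lclass} and \ref{LB3}, $B$ is classical, and so are
its propagator $U(\tau,z)$ and the inverse of $U(\tau,z)$. We obtain
\begin{equation}\label{PsiS}
\Psi^S(z)=q(z)+A(z)z_\bot\,,\qquad q(z)=\Psi(w(1))\,,\quad A(z)=d\Psi(w(1))U(1,z)\,,
\end{equation}
with $A$ and $A^{-1}$ classical. For $u=\Psi^S(z)$ we get $z=z_S+A(z)^{-1}(u-q(z))$. This formula
and \eqref{PsiS} show that $\Psi^S$ and its inverse preserve $H^s_0$ and are analytic there, for
all $s\ge\sigma$.

Put $v=d\Psi^S(z)^{-1}\partial_xy\in H^\sigma_0$. It is analytic in $(z,y)$, and
$d\Psi^S(z)^\top y=\partial_x^{-1}v$. Differentiating \eqref{PsiS} gives
$$
v=A^{-1}\partial_xy-A^{-1}dA[v]z_\bot+\Pi_Sv-A^{-1}dq[v]\,.
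$$
This proves (i), with $C=\partial_x^{-1}A^{-1}\partial_x$ and
$C'=-\partial_x^{-1}A^{-1}dA[v]\partial_x$.

\smallskip\noindent
{\em Normal form.} Write $\Phi\circ\Psi^S=\Id+Y$. The map $Y$ is analytic on each
$\cV\cap H^s_0$, and $Y$ and $dY$ vanish at $h=0$. For $v=\Pi_\bot v$ and $v'=\Pi_Sv'$ we have
$\Lambda(v+dY[v],v'+dY[v'])=0$ and $\|dY[v']\|_0\lesssim\|h\|_0^2\|v'\|_0$. Hence
$\|\Pi_SdY[v]\|_0\lesssim\|h\|_0^2\|v\|_0$, and so $\|\Pi_SY\|_0\lesssim\|h\|_0^3$. For small
$\|h\|_1$ it follows that
$$
\sum_{n\ge1}n^2|I_n(z+Y)-I_n(z)|\lesssim\|\Pi_SY\|_0+\|Y\|_0(\|h\|_1+\|Y\|_1)\lesssim\|h\|_1\|h\|_0^2\,.
$$
The function $\mathcal H^{bo}(I)$ differs from its linearization at $(I_S,0)$ by $O(\|h\|_0^4)$.
So \eqref{NF} gives the bounds for $\mathcal P$ and $\mathcal P^{mo}$.

\smallskip\noindent
{\em Expansion of the gradients.} Let $s\ge N+2$. We compute modulo analytic maps
$\cV\cap H^s_0\to H^{s+N+1}$. One has $\nabla(H^{bo}\circ\Psi^S)=d\Psi^S(z)^\top y$, where $y$ is
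$|D|u-u^2$ minus its mean. By (i) and \eqref{bony}, this equals
$$
C(|D|-2T_u)Ah+C'(z,y)\partial_x^{-1}h\,.
$$
The leading coefficients of $C$ and $A$ are reciprocal, so $C|D|A-|D|$ is classical. The gradient of
$H^{bo}\circ\Psi^S-\mathcal P$ is $|D|h$ plus a classical operator applied to $h$, because
$\omega_n(I_S,0)/n=n-\frac2n\sum_{k\in S_+}kI_k$ for large $n$. The two terms $|D|h$ cancel, and
Lemma \ref{LB2} with $\rho=N+1$, $t=s$ gives $\nabla\mathcal P=\OP(\pi(z))h+\cR(z)$. For
$\mathcal P^{mo}$ take $y=u$.

Finally, $\nabla\mathcal P$ and its differential vanish at $h=0$. Thus $\cR(w)=0$ and, for large
$n$, $\sum_kn^{-k}T_{\pi_k(w)}e_n=-d\cR(w)e_n$. For fixed $l$, the Fourier coefficient of index
$n+l$ of this identity shows that $\sum_{k\le N}n^{-k}\widehat{\pi_k(w)}(l)=O(n^{-N-1})$. Hence
$\pi_k(w)=0$ for all $k\le N$, and then $d\cR(w)=0$. The same argument applies to
$\mathcal P^{mo}$.
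\end{proof}

\section{Summary of the proofs of Theorems \ref{T1} and \ref{T2}}\label{S7}

\begin{proof}[Proof of Theorem \ref{T1}]
The statements on $\Psi$ and $a_k$ are Corollary \ref{CPsi} and Lemma \ref{Lcoef}. The others are
Proposition \ref{PPhi}.
\end{proof}

\begin{proof}[Proof of the Addendum to Theorem \ref{T1}]
The involution $f\mapsto\overline f_*$ conjugates Fourier coefficients. It therefore commutes with
$D$, $\Pi_+$, products, and paraproducts, and it anticommutes with $\partial_x$. This gives the
identities for $a_k$, $b_k$, $c_k$, as well as
$\mathcal A_k(z_*)[y_*]=-\overline{\mathcal A_k(z)[y]}_*$ and
$(\OP(a)v)_*=\OP(\overline a_*)v_*$. The claim on the remainders now follows from (A5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (A5) and their construction, all the maps in question are equivariant. Choose $\sigma_0$ with
$\rho-1/2<\sigma_0<\sigma$. Apply Theorem \ref{T1} with $s=\sigma_0$, and then Lemma \ref{Ltame}.
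For the last estimate in (Est2), normalize $\|y\|_{\sigma+1}=1$ and use linearity in $y$.
\end{proof}

\appendix

\section{The Lax operator and the Birkhoff map}\label{appA}

The Lax operator is $L_uf=Df-\Pi_{\ge0}(uf)$, acting on functions with frequencies $\ge0$. Its
eigenvalues $\lambda_0<\lambda_1<\cdots$ are simple. Its orthonormal eigenfunctions $f_n$ are
normalized by $\la1|f_0\ra>0$ and $\la f_n|e_1f_{n-1}\ra>0$. We use the following results, most of
which are also collected in \cite[Appendices A--C]{KM}.

\begin{description}
\item[(A1)] (\cite{GK}, \cite[Theorem 1.1]{GKT2}.) For $s>-1/2$, $\Phi$ is a real analytic
diffeomorphism of $H^s_0$ with $\Phi(0)=0$. On $L^2_0$ one has
$\la\partial_x\nabla z_k,\nabla z_{-n}\ra=-\ii n\,\delta_{kn}$, that is,
\begin{equation}\label{can}
d\Psi(\Phi(u))e_n=n^{-1}D\,\nabla z_{-n}(u)\,.
\end{equation}
This says that $\Psi^*\Lambda=\Lambda$. By density the identity holds on $H^s_0$ for all $s>-1/2$.

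\item[(A2)] (\cite[Sections 2--4]{GK}.) On $L^2_0$, the maps $\lambda_n$ and $f_n\in H^1_\C$ are
real analytic. One has $\lambda_n=n-\sum_{k>n}I_k$ and, for $n\ge1$,
$$
z_n=\overline{z_{-n}}=\sqrt{n/\kappa_n}\,\la1|f_n\ra\,,\qquad
\kappa_n=\frac1{\lambda_n-\lambda_0}\prod_{1\le k\ne n}\Big(1-\frac{I_k}{\lambda_k-\lambda_n}\Big)>0\,.
$$
As meromorphic functions of $\lambda$,
\begin{equation}\label{gen}
\sum_{\ell\ge0}\frac{|\la1|f_\ell\ra|^2}{\lambda_\ell+\lambda}
=\frac1{\lambda_0+\lambda}\prod_{k\ge1}\Big(1-\frac{I_k}{\lambda_k+\lambda}\Big)\,.
\end{equation}

\item[(A3)] (\cite[Lemma 2.3]{GKT2}.) For $s>-1/2$, the quantity
$\sup_{n\ge0}\|e_{-n}f_n\|_{s+1}$ is bounded on bounded subsets of $H^s_0$.

\item[(A4)] (\cite{GK}; cf.\ \cite[Lemma A.3]{KM}.) If $z_n(q)=0$ for all $n>K$, then
$f_n=g(q)e_n$ for all $n>K$.

\item[(A5)] $\Phi$ commutes with the reflection $u\mapsto u_*$ (\cite[Proposition C.1]{KM}) and with
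translations. For the latter, note that the potential $u(\cdot+\tau)$ has the same eigenvalues as
$u$ and the normalized eigenfunctions $e^{-\ii n\tau}f_n(\cdot+\tau)$.
\end{description}

\section{Para-differential and pseudo-differential calculus}\label{appB}

The material here is standard (cf.\ \cite{Bony,Met}). We give proofs of the versions used above.
As in \cite{KM}, fix $0<\e_1<\e_2<1$ and a bounded, real, even cut-off function $\chi(m,n)$ which is
$1$ for $|m|\le\e_1(1+|n|)$ and $0$ for $|m|\ge\e_2(1+|n|)$. Put
$$
T_av=\sum_{m,n\in\Z}\chi(m,n)\,\widehat a(m)\,\widehat v(n)\,e_{m+n}\,.
$$
If $\chi(m,n)\ne0$, then $|m|\le|n|$ and $\la m+n\ra\sim\la n\ra$. The multiplier
$1-\chi(m,n)-\chi(n,m)$ is supported where $\la m\ra\sim\la n\ra$. So Young's inequality gives
\begin{equation}\label{bony}
\|u^2-2T_uu\|_{2s-1}\lesssim_s\|u\|_s^2\,,\qquad s\ge1\,.
\end{equation}

\begin{lemma}\label{LB1}
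(i) If $\nu\ge0$, $t+\nu>\frac12$, and $s\in\R$, then $\|T_av\|_s\lesssim\|a\|_t\|v\|_{s+\nu}$.

\noindent
(ii) For some $c>0$, one has
$\|\Delta_j(av-T_av)\|_0\lesssim\|v\|_0\sum_{|m|\ge c2^j}|\widehat a(m)|$. For any $s,s'\in\R$
and $t$ large enough, $\|av-T_av\|_{s'}\lesssim\|a\|_t\|v\|_s$.

\noindent
(iii) If $t>\frac12$ and $\frac12-t<r\le t$, then for all numbers $v_n$ and functions $\varphi_n$,
$$
\Big\|\sum_nv_ne_n\varphi_n\Big\|_r\lesssim\Big(\sum_n\la n\ra^{2r}|v_n|^2\Big)^{1/2}\sup_n\|\varphi_n\|_t\,.
$$
\end{lemma}

\begin{proof}
On the support of $\chi$ we have $\la m+n\ra^s\lesssim\la m\ra^{-\nu}\la n\ra^{s+\nu}$. On the
support of $1-\chi$ we have $|m|\gtrsim\la n\ra+\la m+n\ra$. Items (i) and (ii) now follow from
Young's inequality. For (iii), the Cauchy-Schwarz inequality gives
$$
\la m\ra^{2r}\Big|\sum_nv_n\widehat{\varphi_n}(m-n)\Big|^2\le
\Big(\sum_n\frac{\la m\ra^{2r}}{\la n\ra^{2r}\la m-n\ra^{2t}}\Big)
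\sum_n\la n\ra^{2r}|v_n|^2\la m-n\ra^{2t}|\widehat{\varphi_n}(m-n)|^2\,.
$$
The terms of the first sum on the right are $O(\la n\ra^{-2t}+\la m-n\ra^{-2t})$ if $0\le r\le t$,
and $O(\la m-n\ra^{-2(t+r)})$ if $r<0$. So this sum is bounded uniformly in $m$. Now sum over $m$.
\end{proof}

For $\rho>0$ and $t>\rho+\frac12$ let $\Sigma^t_\rho=\prod_{0\le k<\rho}H^{t-k}_\C$. Each factor is
an algebra, so the operations
$$
(b\#a)_k=\sum_{i+j+l=k}\binom{-i}{l}\,b_i\,D^la_j\,,\qquad b^\flat_k=\sum_{l=0}^k(-D)^lb_{k-l}
$$
are bounded on $\Sigma^t_\rho$.

\begin{lemma}\label{LB2}
Let $a,b\in\Sigma^t_\rho$ and $s\in\R$. Then $\|\OP(a)v\|_s\lesssim\|a\|\,\|v\|_s$ and
$$
\|\OP(b)\OP(a)v-\OP(b\#a)v\|_{s+\rho}\lesssim\|b\|\,\|a\|\,\|v\|_s\,,\qquad
\|\partial_x^{-1}\OP(b)\partial_xv-\OP(b^\flat)v\|_{s+\rho}\lesssim\|b\|\,\|v\|_s\,.
$$
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{LB1}(i). Paraproducts do not map negative frequencies to positive
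ones. So the first difference is $2\re$ of the sum over $i,j,m,m'$ and $n\ge1$ of
$\mu\,\widehat{b_i}(m)\widehat{a_j}(m')\widehat v(n)e_{m+m'+n}$, where
$$
\mu=\chi(m,n+m')\chi(m',n)\frac{{\bf 1}_{n+m'\ge1}}{(n+m')^in^j}
-\chi(m+m',n)\sum_{0\le l<\rho-i-j}\binom{-i}{l}\frac{(m')^l}{n^{i+j+l}}\,.
$$
If $\mu\ne0$, then $\la m+m'+n\ra\sim n$. If $i+j\ge\rho$, then $|\mu|\lesssim n^{-\rho}$. If
$i+j<\rho$, then $|\mu|\lesssim n^{-\rho}(|m|+|m'|)^{\rho-i-j}$. Indeed, for $|m|+|m'|\le cn$ with
$c$ small all cut-offs equal $1$ and Taylor's formula applies, while for $|m|+|m'|>cn$ each term
obeys the bound separately. In all cases
$|\mu|\lesssim n^{-\rho}\la m\ra^{\rho-i}\la m'\ra^{\rho-j}$. Since
$\sum_m\la m\ra^{\rho-i}|\widehat{b_i}(m)|\lesssim\|b_i\|_{t-i}$, and likewise for $a_j$, Young's
inequality gives the estimate. The second difference is treated in the same way. There one uses
that on the support of $\chi$,
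$$
\frac n{n+m}\,{\bf 1}_{n+m\ge1}=\sum_{0\le l<\rho-i}\Big(-\frac mn\Big)^l+O\Big(\Big|\frac mn\Big|^{\rho-i}\Big)\,.\qedhere
$$
\end{proof}

In the last lemma, operators given on functions of mean zero are extended by zero on constants.

\begin{lemma}\label{LB3}
(i) Classical families are stable under products, transposition, conjugation by $\partial_x$,
commutators with $|D|$, and differentiation with respect to the parameter. Leading coefficients
multiply under products and are unchanged by conjugation. If the leading coefficient of $A$
vanishes, then $A|D|$ is classical.

\noindent
(ii) Let $B(\tau,p)$, $|\tau|<2$, be classical, and let $\partial_\tau U=BU$ with $U(0,p)=\Id$. Then
$U$ and $U^{-1}$ are classical.
\end{lemma}

\begin{proof}
By Lemma \ref{LB1}(ii), the products in the definition of a classical family may be replaced by
paraproducts. The claims on products and conjugation then follow from Lemma \ref{LB2}. Transposes and
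commutators are handled by the same Taylor expansion of the multipliers. The remaining claims in (i)
follow from the definition.

For (ii), let $\beta$ be the list of coefficients of $B$. The linear equation
$\partial_\tau\alpha=\beta\#\alpha$, $\alpha(0)=(1,0,\dots)$, has an analytic solution in every
$\Sigma^t_{N+1}$. Put $U_N=\OP(\alpha_0,\dots,\alpha_N)$. By Lemma \ref{LB2},
$F_N=BU_N-\partial_\tau U_N$ is analytic into $\mathcal B(H^s_0,H^{s+N+1})$. Since $U$ and $U^{-1}$
are analytic into $\mathcal B(H^s,H^s)$ for every $s$, the same holds for
$$
U(\tau)-U_N(\tau)=\int_0^\tau U(\tau)U(\tau')^{-1}F_N(\tau')\,d\tau'\,.
$$
So $U$ is classical. Finally, $(U^{-1})^\top$ solves the same equation with $-B^\top$ in place of $B$.
\end{proof}

\end{document}
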